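\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\mm{\mathfrak{m}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Commutative monoids on $\AA^3$ via pole orders]{Commutative monoid structures on the affine 3-space \\ via pole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M14, 20M32; \ Secondary 14R20, 20G15}
\keywords{Algebraic monoid, affine space, grading, valuation, translation invariant subspace}

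\begin{abstract}
We give a short elementary proof of the classification, due to Arzhantsev, Bragin and Zaitseva, of commutative algebraic monoid structures on $\AA^3$ over an algebraically closed field of characteristic zero. Both the normal forms and the invariants that separate them are read off from the pole orders of functions along the set of non-invertible elements.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero. A commutative monoid on the affine space $S=\AA^n$ is given by a polynomial map
$$
\AA^n\times\AA^n\to\AA^n,\quad (x,y)\mapsto x*y,
$$
that is associative and commutative and has a unit. Two such monoids are isomorphic if a polynomial automorphism of $\AA^n$ takes one multiplication to the other. The invertible elements of $S$ form an algebraic group $G\cong\GG_m^r\times\GG_a^s$ with $r+s=n$, and the number $r$ is the rank of~$S$. For the general theory of algebraic monoids, see~\cite{Pu,Ri,Vi}.

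Commutative monoids on $\AA^3$ were classified by Arzhantsev, Bragin and Zaitseva~\cite[Theorem~1]{ABZ}. Their theorem is the input for the classifications over non-closed fields~\cite{SG} and in the noncommutative case~\cite{AAZ}. Monoids of rank $n-1$ on other affine varieties are described in~\cite{Bi,DZ,Za}.

As far as we know, the original proof is the only one in the literature. In ranks $2$ and~$3$ it depends on the uniqueness of the toric structure on $\AA^n$~\cite{BB} and on the description of equivariant embeddings by Demazure roots~\cite{AK}. In rank~$1$ it splits off a vector group, linearizes the torus action by results of invariant theory~\cite{PV}, classifies pairs of commuting locally nilpotent derivations in four cases, and integrates them. The two resulting series of monoids are then separated by a computation of stabilizers.

The proof below needs none of these steps. We use coordinates on $G$, in which the multiplication is already known, and determine the subalgebra $\KK[S]\subseteq\KK[G]$. A function on $G$ belongs to $\KK[S]$ when it has no poles along $S\setminus G$, and the main observation is that differentiation along $\GG_a^s$ does not raise the order of a pole. Apart from elementary algebra, we quote only the two textbook facts stated at the beginning of Section~\ref{sec1}.

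The ingredients have precedents. Reductive monoids are described as subalgebras of $\KK[G]$ in~\cite{Vi}, and by boundary valuations, following Luna and Vust~\cite{LV}, in~\cite{Ri}. Translation invariant spaces of polynomials are a basic tool of Hassett and Tschinkel~\cite{HT}. The closest argument is that of Bilich~\cite[proof of Theorem~3.2]{Bi}, who uses the grading and the translations of our Lemma~\ref{lem2} to show that a monoid with $G=\GG_m\times\GG_a$ is a toric surface. The parametrizations of $G$ that we arrive at occur at the end of the computations in~\cite{ABZ}, and they are used in~\cite{SG} to find automorphism groups. Our contribution is to derive them directly.

In Section~\ref{sec1} we introduce pole orders and prove three lemmas about them. Section~\ref{sec2} settles ranks $0$, $n-1$ and $n$ in any dimension (Proposition~\ref{prop1}). In Section~\ref{sec3} we treat rank $1$ on $\AA^3$ (Proposition~\ref{prop2}) and obtain the classification (Theorem~\ref{A3}).

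\section{Functions on a commutative monoid}
\label{sec1}

We take two facts for granted. First, an affine algebraic monoid is isomorphic to a closed submonoid of some matrix monoid $\Mat_N(\KK)$~\cite[Theorem~3.15]{Pu}. Second, a connected commutative affine algebraic group over $\KK$ is a product $\GG_m^r\times\GG_a^s$ of copies of the multiplicative and additive groups of $\KK$; see~\cite[Sections~15 and~16]{Hum}.

Let $S\subseteq\Mat_N(\KK)$ be a commutative monoid on $\AA^n$ with group of invertible elements~$G$, and put $R=\KK[S]$. If $a\in S$ and $\det a\ne0$, then $aS$ is a closed subvariety of $S$ of dimension~$n$, so $aS=S$ and $a\in G$. Hence $G=S\cap\GL_N(\KK)$ is a connected affine algebraic group, it is dense in $S$, and $\KK[G]=R[1/\det]$.

\begin{lemma}\label{lem1}
There is an isomorphism of algebraic groups
$$
(t_1,\ldots,t_r,u_1,\ldots,u_s)\colon G\to\GG_m^r\times\GG_a^s
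$$
in which $t_1,\ldots,t_r\in R$ are the irreducible equations of the components of $S\setminus G$, scaled to take the value $1$ at the unit.
\end{lemma}

\begin{proof}
These equations are the distinct irreducible factors of $\det$ in the polynomial ring~$R$. By unique factorization, they form a basis of the group of invertible elements of $R[1/\det]$ that equal $1$ at the unit. Under any isomorphism $G\cong\GG_m^r\times\GG_a^s$ this group consists of the Laurent monomials in the first $r$ coordinates. So it is the character lattice of the torus $\GG_m^r$, and any of its bases is a system of coordinates on this torus.
\end{proof}

Put $L=\langle u_1,\ldots,u_s\rangle$ and $P=\KK[u_1,\ldots,u_s]$. The space $L$ consists of all homomorphisms of algebraic groups $G\to\GG_a$, and any basis of $L$ may serve as $u_1,\ldots,u_s$. For $m\in\ZZ^r$ write $t^m=t_1^{m_1}\ldots t_r^{m_r}$ and
$$
V_m=\{f\in P\mid t^mf\in R\}.
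$$
For a nonzero $f\in P$ let $\omega(f)=(\omega_1(f),\ldots,\omega_r(f))\in\ZZ^r$ be the vector of its pole orders along the hypersurfaces $\{t_i=0\}$. This means that $t^{\omega(f)}f$ lies in $R$ and is divisible by none of the $t_i$. Each $-\omega_i$ is a valuation, and, comparing vectors coordinatewise, we have
$$
f\in V_m \iff \omega(f)\le m.
$$
Note that $t_1,\ldots,t_r$, $L$, $P$, $V_m$ and $\omega$ are determined by the monoid, up to the numbering of the $t_i$. Thus isomorphisms of monoids respect them.

\begin{lemma}\label{lem2}
The following assertions hold.
\begin{enumerate}
\item $R=\bigoplus_{m\in\ZZ^r}t^mV_m$.
\item Each $V_m$ is stable under the partial derivatives $\partial/\partial u_j$.
\item $\omega(f)\ge0$ for every nonzero $f\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ acts on $S$ by multiplication, $R$ is a $G$-submodule of $\KK[G]=\bigoplus_m t^mP$. The summands $t^mP$ are the weight spaces of the torus, which gives~(1).

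The group $\GG_a^s$ fixes $t^m$. So together with $f$ the space $V_m$ contains $f(u_1,\ldots,u_j+\alpha,\ldots,u_s)$ for all $\alpha\in\KK$. Then it contains all coefficients of this polynomial in $\alpha$, and $\partial f/\partial u_j$ is one of them. This proves~(2).

A suitable iterated derivative of $f\ne0$ is a nonzero constant. By~(2) we have $1\in V_{\omega(f)}$, whence $\omega(f)\ge\omega(1)=0$.
\end{proof}

\begin{lemma}\label{lem3}
Let $f,h\in P$ be nonzero and $f=f_0+f_1h+\ldots+f_kh^k$, where all $f_j$ lie in $V_0$ and $f_k\ne0$. Then $\omega(f)=k\,\omega(h)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem2}(3), $\omega$ vanishes on $V_0\setminus\{0\}$, so $\omega_i(f_jh^j)=j\,\omega_i(h)$ whenever $f_j\ne0$. If $\omega_i(h)>0$, the last term has a pole of higher order than the others, and $\omega_i(f)=k\,\omega_i(h)$. If $\omega_i(h)=0$, then $\omega_i(f)\le0$, and equality holds by Lemma~\ref{lem2}(3).
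\end{proof}

\begin{remark}\label{rem1}
In the opposite direction, let us identify the group $\GG_m^r\times\GG_a^s$, with coordinates $t_i,u_j$, and the open subset $\{x_1\ldots x_r\ne0\}$ of $\AA^n$ in such a way that $x_i=t_i$ for $i\le r$. If the group law is polynomial in the coordinates of $\AA^n$, then by density it makes $\AA^n$ a commutative monoid. No point outside this subset is invertible, because the functions $x_1,\ldots,x_r$ are multiplicative. Hence the monoid has rank $r$, and $t_i,u_j$ are coordinates as in Lemma~\ref{lem1}.
\end{remark}

\section{Monoids of ranks $0$, $n-1$ and $n$}
\label{sec2}

In these three cases the lemmas above already determine the algebra $R$. We recover \cite[Proposition~1]{ABZ}.

\begin{proposition}\label{prop1}
In suitable coordinates, the multiplication in a commutative monoid of rank $r$ on $\AA^n$ is
$$
\begin{aligned}
1)\quad x*y&=(x_1+y_1,\ldots,x_n+y_n) &&\text{if } r=0;\\
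2)\quad x*y&=(x_1y_1,\ldots,x_ny_n) &&\text{if } r=n;\\
3)\quad x*y&=(x_1y_1,\ldots,x_{n-1}y_{n-1},\;x^by_n+y^bx_n) &&\text{if } r=n-1,
\end{aligned}
$$
where $b\in\ZZ^{n-1}$, $0\le b_1\le\ldots\le b_{n-1}$, and $x^b=x_1^{b_1}\ldots x_{n-1}^{b_{n-1}}$. Each formula defines a monoid of the stated rank, and the vector $b$ is an invariant of the monoid.
\end{proposition}

\begin{proof}
1) By Lemma~\ref{lem1}, the set $S\setminus G$ is empty, so $S=\GG_a^n$.

2) Here $P=\KK$, and Lemma~\ref{lem2} gives $R=\KK[t_1,\ldots,t_n]$.

3) Here $P=\KK[u]$. Put $b=\omega(u)\ge0$ and number the $t_i$ so that $b_1\le\ldots\le b_{n-1}$. Lemma~\ref{lem3} gives $\omega(f)=(\deg f)\,b$. Hence $R$ is spanned by the monomials $t^mu^k$ with $m\ge kb$, that is,
$$
R=\KK[t_1,\ldots,t_{n-1},t^bu].
$$
These $n$ generators are coordinates on $\AA^n$, and in them the group law is formula~3).

By Remark~\ref{rem1}, all three formulas define monoids of the stated ranks. In the third one $L$ is spanned by $x_n/x^b$, so $b$ is recovered as the value of $\omega$ on $L\setminus\{0\}$.
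\end{proof}

\section{The classification in dimension three}
\label{sec3}

Given integers $0<b\le c$, write $c=bd+e$ with $d=\lfloor c/b\rfloor$, and put, as in~\cite{ABZ},
$$
Q_{b,c}=\sum_{k=1}^d\binom{d+1}{k}x_1^{e+b(k-1)}y_1^{e+b(d-k)}x_2^{d-k+1}y_2^k.
$$

\begin{theorem}[Arzhantsev--Bragin--Zaitseva]\label{A3}
The table below, in which $b$ and $c$ are integers, contains exactly one representative of each isomorphism class of commutative monoids on~$\AA^3$.
{\small
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{Rank} & \text{Type} & x*y & \text{Parameters}\\\hline\hline
0 & 3A & (x_1+y_1,\ x_2+y_2,\ x_3+y_3) & \\
1 & M\underset{b}{+}A\underset{c}{+}A &
(x_1y_1,\ x_1^by_2+y_1^bx_2,\ x_1^cy_3+y_1^cx_3) & 0\le b\le c\\
1 & M\underset{b}{+}A\underset{b,c}{+}A &
(x_1y_1,\ x_1^by_2+y_1^bx_2,\ x_1^cy_3+y_1^cx_3+Q_{b,c}) & 0<b\le c\\
2 & M+M\underset{b,c}{+}A &
(x_1y_1,\ x_2y_2,\ x_1^bx_2^cy_3+y_1^by_2^cx_3) & 0\le b\le c\\
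3 & 3M & (x_1y_1,\ x_2y_2,\ x_3y_3) &
\end{array}
$$}
\end{theorem}

\begin{example}
For $b=c=1$ we have $Q_{1,1}=2x_2y_2$, and the third row is the multiplication of the elements $x_1+x_2\tau+\frac12x_3\tau^2$ of the algebra $\KK[\tau]/(\tau^3)$. Writing an invertible element as $t\exp(u\tau+\frac12v\tau^2)$, we get $R=\KK[t,\,tu,\,t(v+u^2)]$.
\end{example}

The next proposition shows that this example is typical.

\begin{proposition}\label{prop2}
Let $S$ be a commutative monoid of rank $1$ on $\AA^3$. Then there are integers $0\le b\le c$ and a basis $u,v$ of $L$ such that
\begin{equation}\label{eqR}
R=\KK[t,\;t^bu,\;t^cg],
\end{equation}
where either $g=v$, or $b>0$ and $g=v+u^{d+1}$ with $d=\lfloor c/b\rfloor$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $b\ge0$ be the least value of $\omega$ on non-constant elements of $P$. Differentiate a non-constant element of $V_b$ until it has degree one, and subtract the constant term. By Lemma~\ref{lem2}(2), we obtain a nonzero $u\in L\cap V_b$, so $\omega(u)=b$. Complete $u$ to a basis $u,v$ of~$L$.

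If $b=0$, then $\KK[u]\subseteq V_0$, and Lemma~\ref{lem3} gives $\omega(f)=c\deg_vf$ with $c=\omega(v)$. Hence $R=\KK[t,u,t^cv]$, as required. From now on $b>0$.

\smallskip

{\bf Step 2.} The algebra $R=\bigoplus_{m\ge0}t^mV_m$ is graded by $m$, and $V_m=\KK$ for $0\le m<b$. The sum $\mm$ of the components of positive degree is the ideal of a point of $\AA^3$, so $\dim\mm/\mm^2=3$. The components of $\mm^2$ of degree at most $b$ lie in $t^2\KK[t]$. Therefore $t$ and $t^bu$ are linearly independent modulo $\mm^2$. Complete them to a basis of $\mm/\mm^2$ by a homogeneous element $t^cg$, where $g\in V_c$. Homogeneous elements that span $\mm/\mm^2$ generate $R$, by induction on the degree. This proves~\eqref{eqR}.

\smallskip

{\bf Step 3.} The substitution $t=1$ maps $R$ onto $P$, so $\KK[u][g]=\KK[u][v]$. Express $v$ as a polynomial in $g$ over $\KK[u]$ and compare the degrees and the leading coefficients with respect to~$v$. We find
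$$
g=\lambda v+p(u),\qquad \lambda\in\KK\setminus\{0\},\quad p\in\KK[u].
$$
In particular, $g$ is non-constant, so $c\ge b$. The derivative $p'=\partial g/\partial u$ lies in $V_c$. If it is nonzero, Lemma~\ref{lem3} gives $b\deg p'\le c$. Thus $\deg p\le d+1$.

For $k\le d$ the element $t^cu^k$ lies in $\KK[t,t^bu]$, so the terms of $p$ of degree at most $d$ can be deleted without affecting~\eqref{eqR}. This leaves $g=\lambda v+\mu u^{d+1}$ with $\mu\in\KK$. After rescaling $g$ and $v$ we have $g=v$ or $g=v+u^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A3}]
The rank is an invariant, and ranks $0$, $2$ and $3$ are covered by Proposition~\ref{prop1}. For rank $1$, take any $b,c,g$ of the form allowed in Proposition~\ref{prop2}. The formula
$$
x=(t,\;t^bu,\;t^cg)
$$
identifies $\GG_m\times\GG_a^2$ with $\{x_1\ne0\}\subseteq\AA^3$. If $y$ corresponds to $(\tilde t,\tilde u,\tilde v)$, then $x*y$ corresponds to $(t\tilde t,u+\tilde u,v+\tilde v)$. For $g=v$ this is the second row of the table. For $g=v+u^{d+1}$ the last coordinate of $x*y$ has the additional term
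$$
(t\tilde t)^c\bigl((u+\tilde u)^{d+1}-u^{d+1}-\tilde u^{d+1}\bigr)
=x_1^cy_1^c\sum_{k=1}^d\binom{d+1}{k}\Bigl(\frac{x_2}{x_1^b}\Bigr)^{d+1-k}\Bigl(\frac{y_2}{y_1^b}\Bigr)^{k}=Q_{b,c},
$$
and we get the third row. By Remark~\ref{rem1}, both rows define monoids of rank~$1$. By Proposition~\ref{prop2}, every monoid of rank $1$ is isomorphic to one of these.

Finally, we recover the row and the parameters from the monoid. The products $u^ig^j$ with $i,j\ge0$ form a basis of $P$, and~\eqref{eqR} shows that
$$
V_m=\langle u^ig^j\mid bi+cj\le m\rangle.
$$
So $b$ is the least $m$ for which $V_m$ contains a non-constant element, and $c$ is the least $m$ for which $V_m$ generates the algebra $P$. In the second row $L\subseteq V_c$. In the third row $L\not\subseteq V_c$, since $v=g-u^{d+1}$ and $b(d+1)>c$. Isomorphisms respect $L$, $P$ and the spaces $V_m$, so no two of these monoids are isomorphic.
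\end{proof}

\end{document}
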